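\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.09in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Bethe--Sommerfeld conjecture for delta interactions]
{The Bethe--Sommerfeld conjecture for delta interactions on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $-\Delta+\sigma\delta_\Sigma$ has finitely many spectral gaps on $\IR^d$ whenever $\Sigma$ is a periodic Lipschitz hypersurface and the lattice of periods is rational, for instance cubic. This holds in every dimension $d\geq 2$, for couplings of any size and sign, and with no condition on the curvature of $\Sigma$. For $d\geq 5$, we show that a large energy $E$ lies in at least $E^{d/2-1-\eps}$ bands, and we allow fractal supports of dimension slightly less than $d-1$. The same estimates give Weyl's law with optimal remainder for a class of singular potentials on the torus. In dimensions $d\leq 4$, the lattice of periods can be arbitrary.
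\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in $\IR^d$, with $d\geq 2$, and let $V$ be a real $\Gamma$-periodic potential. The spectrum of
$$H_V=-\Delta+V$$
is a union of closed intervals, the bands, which may be separated by gaps. The Bethe--Sommerfeld conjecture asserts that there are only finitely many gaps. For regular potentials, it was proved by Popov and Skriganov~\cite{PoSk81} and by Dahlberg and Trubowitz~\cite{DaTr82} for $d=2$, by Skriganov~\cite{Sk85} for $d=3$, and by Helffer and Mohamed~\cite{HeMo98} for $d=4$. Skriganov~\cite{Sk87} also treated rational lattices in every dimension, see~\cite{SkSo05} as well. Parnovski~\cite{Pa08} finally obtained the result for all smooth potentials and all lattices. We refer to~\cite{Ve15} for another approach, to~\cite{PaSo10} for magnetic operators and to~\cite{Ku16} for a survey.

Much less is known when $V$ is singular. Karpeshina~\cite{Ka97} allowed Coulomb and stronger singularities in dimension $3$, but the arguments of~\cite{Pa08, PaSo10} in higher dimensions rely on the fast decay of the Fourier coefficients of $V$. A basic singular model is
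\begin{equation}\label{e:leaky}
H=-\Delta+\sigma\delta_\Sigma,\qquad\text{with quadratic form}\quad \int_{\IR^d}|\nabla u|^2dx+\int_\Sigma\sigma|u|^2dS,
\end{equation}
where $\Sigma$ is a periodic hypersurface and $\sigma$ is a periodic function on $\Sigma$. These operators describe thin barriers and leaky structures~\cite{BEKS94, Ex08}. The absolute continuity of their spectrum was studied by Suslina and Shterenberg~\cite{SuSh02}. We know of no published result on the finiteness of the number of gaps for a general $\Sigma$. The question has no obvious answer, since closely related models do have infinitely many gaps. This is typical of periodic quantum graphs~\cite{ExTu17}, and it was recently shown to occur for planar operators in divergence form with rough coefficients~\cite{AGQ26}.

In this article, we prove the conjecture for~\eqref{e:leaky} in every dimension when the lattice is rational, and for every lattice when $d\leq 4$. Our main concern is the case of high dimensions. There, the known overlap of the free bands is only of constant size~\cite{SkSo05}, whereas the perturbation is unbounded and has Fourier coefficients which need not tend to $0$. We do not try to follow individual eigenvalues. Instead, we bound the number of eigenvalues which the perturbation can push across a given energy, and we show that this number is small at suitable rational quasimomenta whose denominator is a small power of the energy. Irrational lattices in dimensions $d\geq 5$ are not covered by our method.

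\section{Statement of the main results}

We write $\IT=\IR^d/\Gamma$ and $\Lambda=\{n\in\IR^d:\la n,y\ra\in2\pi\IZ\ \text{for all}\ y\in\Gamma\}$. The lattice $\Lambda$ is \emph{integral} if $\la n,n'\ra\in\IZ$ for all $n,n'\in\Lambda$, and $\Gamma$ is \emph{rational} if some dilate of $\Lambda$ is integral. A nonzero vector $n\in\Lambda$ can be written uniquely as $n=g\nu$, with $g\geq 1$ an integer and $\nu\in\Lambda$ primitive. The letter $\nu$ always stands for a primitive vector.

A real distribution $V=\sum_{n\in\Lambda}\hat V(n)e^{i\la n,x\ra}$ on $\IT$ is called \emph{form bounded} if there are $0\leq\alpha<1$ and $\beta\geq 0$ such that
$$\forall u\in\mathcal{C}^\infty(\IT),\quad\left|\la V,|u|^2\ra\right|\leq\alpha\|\nabla u\|_{L^2}^2+\beta\|u\|_{L^2}^2.$$
In that case $H_V$ is defined as a form sum. By Floquet theory, it is the direct integral over $k\in\IR^d/\Lambda$ of the operators on $\ell^2(k+\Lambda)$ associated with the forms
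$$h_k[u]=\sum_{\xi}|\xi|^2|u_\xi|^2+v[u],\qquad v[u]=\sum_{\xi,\xi'}\hat V(\xi-\xi')u_{\xi'}\overline{u_\xi}.$$
Since $k$ can be taken in a bounded set, we may increase $\alpha<1$ and $\beta$ so that
\begin{equation}\label{e:form}
|v[u]|\leq\sum_\xi(\alpha|\xi|^2+\beta)|u_\xi|^2
\end{equation}
for every $k$. The eigenvalues $E_1(k)\leq E_2(k)\leq\ldots$ of $h_k$ are continuous in $k$, and their ranges are the bands. We set
$$N_V(E,k):=|\{j:E_j(k)\leq E\}|,\qquad N_0(E,k)=|\{\xi\in k+\Lambda:|\xi|^2\leq E\}|,$$
and we denote by $m(E)$ the number of bands containing $E$. By the intermediate value theorem,
\begin{equation}\label{e:overlap}
\forall k,k'\in\IR^d,\quad m(E)\geq N_V(E,k')-N_V(E,k).
\end{equation}

\subsection{Delta interactions on hypersurfaces}

By a Lipschitz hypersurface of $\IT$, we mean a finite union of compact pieces of Lipschitz graphs. It may have a boundary, corners and self-intersections.

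\begin{theo}\label{t:hypersurface}
Let $d\geq 2$, let $\Sigma\subset\IT$ be a Lipschitz hypersurface and let $\sigma\in L^p(\Sigma)$ be real valued, where $p=\max(2,d-1)$. Suppose that $\Gamma$ is rational or that $d\leq 4$. Then the spectrum of $-\Delta+\sigma\delta_\Sigma$ on $\IR^d$ contains a half-line and has finitely many gaps.
\end{theo}

For $d\geq 3$, the space $L^{d-1}(\Sigma)$ is the scale invariant one for this problem. Polyhedral surfaces are allowed, and we shall see that their flat rational faces are the most delicate case.

\subsection{Overlap of the bands}

Theorem~\ref{t:hypersurface} follows from lower bounds on $m(E)$ which hold for a larger class of potentials. Fix
$$\theta:=\frac{1}{40d}.$$
We say that $V$ is \emph{admissible} if it is form bounded and if $V=W+\sigma\mu$, where
\begin{itemize}
\item $\mu$ is a positive measure on $\IT$ with $\mu(B(x,r))\leq Cr^{d-1-\theta}$ for all $x\in\IT$ and $0<r\leq 1$,
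\item $\sigma\in L^2(\mu)$ is real valued,
\item $W$ is real and belongs to $H^{-s}(\IT)$ for some $0\leq s<\frac12$.
\end{itemize}

\begin{theo}\label{t:rational}
Suppose that $d\geq 5$, that $\Gamma$ is rational and that $V$ is admissible. Then, for every $\eps>0$ and every large enough $E$,
$$m(E)\geq E^{\frac d2-1-\eps}.$$
\end{theo}

The exponent $\frac d2-1$ is the one obtained for $V=0$ in~\cite{SkSo05}. In low dimensions, a simpler argument applies to every lattice and gives the exponent known for regular potentials~\cite{DaTr82, Sk85, PaSo01}.

\begin{theo}\label{t:low}
Suppose that $2\leq d\leq 4$ and that $V$ is admissible. Then there is $c>0$ such that $m(E)\geq cE^{\frac{d-1}{4}}$ for every large enough $E$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{t:hypersurface}]
Take for $\mu$ the surface measure of $\Sigma$, so that $\mu(B(x,r))\leq Cr^{d-1}$. The trace map is bounded from $H^1(\IT)$ to $L^{2p/(p-1)}(\Sigma)$, and it is compact into $L^2(\Sigma)$. Writing $\sigma$ as the sum of a bounded function and a function of small $L^p$ norm, we see that $\sigma\mu$ is form bounded. It is therefore admissible, and $m(E)\geq1$ for large $E$ by Theorems~\ref{t:rational} and~\ref{t:low}. As $\min_kE_j(k)\to+\infty$, only finitely many bands meet a given bounded interval. Hence there are finitely many gaps.
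\end{proof}

\subsection{Weyl's law for singular potentials}

The function $N_V(\lambda^2,0)$ counts the eigenvalues of $-\Delta+V$ on the torus $\IT$. Let $c_\Lambda$ be the volume of the unit ball divided by the covolume of $\Lambda$. On the standard torus of dimension $d\geq4$, Huang and Sogge~\cite[Th.~1.4]{HuSo21} proved that $N_V(\lambda^2,0)=c_\Lambda\lambda^d+\cO(\lambda^{d-2+\eps})$ if $V$ is in $L^2$ and its negative part is in the Kato class. As a by-product of our estimates, we get:

\begin{prop}\label{p:weyl}
Suppose that $d\geq5$, that $\Gamma$ is rational, and that $V\in H^{-s}(\IT)$ is form bounded, with $s<\frac12$. Then
$$N_V(\lambda^2,0)=c_\Lambda\lambda^d+\cO(\lambda^{d-2}).$$
\end{prop}

This remainder is optimal already for $V=0$. The proposition applies to every Kato class potential which belongs to $L^p$ for some $p>\frac{2d}{d+1}$. Unlike~\cite{HuSo21}, we need the positive part of $V$ to be under control in the sense of forms.

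\section{Proof of the overlap estimate}

Subtracting a constant from $V$ translates the spectrum, so we assume from now on that $\hat V(0)=0$. We write $E=\rho^2$, with $\rho\geq4$. Implicit constants may depend on $\Gamma$, on $V$ and on an arbitrarily small $\eps>0$, whose value may change from line to line. Paragraphs~\ref{ss:comparison} and~\ref{ss:fourier} are valid for every lattice and every $d\geq2$.

\subsection{Comparing the counting functions}\label{ss:comparison}

Fix $C_0\geq2$ such that $(1-\alpha)C_0^2\geq2(1+\beta)$, and let $R:=C_0\rho+1$. Given $0<\eta\leq1$, we put
$$\omega(\xi):=\big||\xi|^2-E\big|+\eta,\qquad\Phi(t):=\min(t,t^2).$$
The function $\Phi$ is increasing on $[0,+\infty)$, and $\Phi(Ct)\leq C^2\Phi(t)$ for $C\geq1$. The effect of the potential is measured by
$$\cD(k):=\sum_{\xi\in k+\Lambda,\ |\xi|\leq R}\ \sum_{n\in\Lambda\setminus\{0\}}\Phi\left(\frac{|\hat V(n)|}{\sqrt{\omega(\xi)\omega(\xi+n)}}\right).$$
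The next lemma is a form of the Birman--Schwinger principle.

\begin{lemm}\label{l:comparison}
Let $V$ be form bounded. There is $C_1>0$, depending only on $\alpha$, such that, whenever $|k'-k|\leq4\eta/\rho$,
$$N_0(E-\eta,k')-C_1\cD(k)\leq N_V(E,k')\leq N_0(E+\eta,k')+C_1\cD(k).$$
\end{lemm}

\begin{proof}
We may suppose that $\cD(k)$ is finite. Let $\kappa=k'-k$, so that $|\kappa|\leq1$. If $|\xi|\leq2\rho$, then $\big||\xi+\kappa|^2-|\xi|^2\big|\leq17\eta$. If $|\xi|>2\rho$, then $\omega(\xi+\kappa)\geq|\xi|^2/2\geq\omega(\xi)/2$. In both cases $\omega(\xi)\leq18\,\omega(\xi+\kappa)$.

Define a Hermitian matrix indexed by $k'+\Lambda$ by
$$B(\xi,\xi')=\frac{\hat V(\xi-\xi')}{\sqrt{\omega(\xi)\omega(\xi')}}\quad\text{if}\ \min(|\xi|,|\xi'|)\leq C_0\rho,$$
and by $B(\xi,\xi')=0$ otherwise. The previous inequality gives $\sum_{\xi,\xi'}\Phi(|B(\xi,\xi')|)\leq2\cdot18^2\,\cD(k)$. Write $B=B_1+B_2$, where $B_1$ retains the entries of modulus at least $1$. Both terms are Hermitian. The trace norm of $B_1$ and the square of the Hilbert--Schmidt norm of $B_2$ are at most $2\cdot18^2\,\cD(k)$. With $\delta=(1-\alpha)/4$, the operators $B_1$ and $B_2$ thus have together at most $C_1\cD(k)$ eigenvalues of modulus larger than $\delta/2$. On the orthogonal complement of the corresponding eigenvectors, $|\la Bw,w\ra|\leq\delta\|w\|^2$.

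For $u$ in the form domain, let $u^\sharp$ be its restriction to $\{|\xi|>C_0\rho\}$, and let $w=\omega^{1/2}u\in\ell^2$. Then $v[u]-v[u^\sharp]=\la Bw,w\ra$. We have therefore found a subspace $\mathcal X$ of the form domain, of codimension at most $C_1\cD(k)$, on which
\begin{equation}\label{e:small}
\big|v[u]-v[u^\sharp]\big|\leq\delta\sum_\xi\omega(\xi)|u_\xi|^2.
\end{equation}

Suppose that $u\in\mathcal X\setminus\{0\}$ is supported in $\{|\xi|^2\leq E-\eta\}$. On this set $|\xi|^2-E\leq-\omega(\xi)/2$, and $u^\sharp=0$. So~\eqref{e:small} gives $h_{k'}[u]<E\|u\|^2$, and the lower bound follows from the min-max principle.

Suppose now that $u\in\mathcal X\setminus\{0\}$ is supported in $\{|\xi|^2>E+\eta\}$, where $|\xi|^2-E\geq\omega(\xi)/2$. For $|\xi|>C_0\rho$, our choice of $C_0$ ensures that
$$(1-\alpha)|\xi|^2-\beta-E\geq\tfrac{1-\alpha}{2}|\xi|^2\geq2\delta\,\omega(\xi).$$
Applying~\eqref{e:form} to $u^\sharp$ and then~\eqref{e:small}, we find $h_{k'}[u]-E\|u\|^2\geq\delta\sum_\xi\omega(\xi)|u_\xi|^2>0$. These vectors, together with $0$, form a subspace of codimension at most $N_0(E+\eta,k')+C_1\cD(k)$. This proves the upper bound.
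\end{proof}

\subsection{Fourier coefficients of the potential}\label{ss:fourier}

Let $V$ be admissible and let $\tau:=\sigma\mu$. We shall use twice the following standard inequality. If $\varsigma$ is a finite signed measure on $\IR^l/(2\pi\IZ)^l$, and if this torus is divided into $J^l$ equal cubes $I$, then
\begin{equation}\label{e:fejer}
\sum_{j\in\IZ^l,\ |j|_\infty\leq J}|\hat\varsigma(j)|^2\lesssim J^l\sum_I|\varsigma|(I)^2.
\end{equation}
Indeed, the left side is $\lesssim\iint F(x-y)\,d|\varsigma|(x)d|\varsigma|(y)$, where $F$ is a product of Fej\'er kernels of order $2J$. One concludes with $F(x)\lesssim J^l\prod_i(1+J\operatorname{dist}(x_i,2\pi\IZ))^{-2}$ and $2|\varsigma|(I)|\varsigma|(I')\leq|\varsigma|(I)^2+|\varsigma|(I')^2$.

Since $|\tau|(I)^2\leq\mu(I)\int_I\sigma^2d\mu$, inequality~\eqref{e:fejer} with $l=d$ shows that, for $T\geq1$,
\begin{equation}\label{e:L2}
\sum_{|n|\leq T}|\hat\tau(n)|^2\lesssim T^{1+\theta},\qquad\sum_{|n|\leq T}|\hat W(n)|^2\lesssim T^{2s}.
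\end{equation}
By dyadic summation, we deduce that, for $b\in\{\frac12,1\}$,
\begin{equation}\label{e:dyadic}
\sum_{0<|n|\leq2R}\frac{|\hat V(n)|^2}{|n|^b}\lesssim\rho^{1+\theta-b},\qquad\sum_{|n|>2R}\frac{|\hat V(n)|^2}{|n|^2}\lesssim\rho^{-1+\theta}.
\end{equation}

We also need to control $\hat\tau$ along rational lines. It need not decay along any given line. The point of the next lemma is that $\tau$ cannot put much mass near rational hyperplanes of many different directions.

\begin{lemm}\label{l:lines}
Let $L:=R^{\frac{1}{16d}}$. For $1\leq Q\leq L$, one has
$$\sum_{Q<|\nu|\leq L}\ \sum_{1\leq g\leq2R/|\nu|}|\hat\tau(g\nu)|\lesssim\frac{R}{Q}.$$
\end{lemm}

\begin{proof}
As $\tau$ is real, it is enough to keep one vector in each pair $\pm\nu$. Divide $\IR/2\pi\IZ$ into $J=\lceil2R/|\nu|\rceil$ equal half-open arcs. Their preimages under $x\mapsto\la\nu,x\ra$ partition $\IT$, and we call them the slabs of direction $\nu$. Apply~\eqref{e:fejer} to the image of $\tau$ under this map. Together with the Cauchy--Schwarz inequality, it yields
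$$\sum_{1\leq g\leq J}|\hat\tau(g\nu)|\lesssim\frac{R}{|\nu|}w(\nu),\qquad w(\nu):=\Big(\sum_S|\tau|(S)^2\Big)^{1/2},$$
where $S$ runs over the slabs of direction $\nu$. It remains to check that $\sum_{|\nu|\leq L}w(\nu)\lesssim1$.

Call a slab heavy if $|\tau|(S)\geq L^{-2d}$. The other slabs contribute $\cO(L^{-d})$ to $w(\nu)$, and there are $\cO(L^d)$ directions. Hence
$$\sum_{|\nu|\leq L}w(\nu)\lesssim1+\sum_{S\ \text{heavy}}|\tau|(S),$$
where the last sum runs over all the directions and has $\cO(L^{3d})$ terms.

Distinct slabs of the same direction are disjoint. Let $S$ and $S'$ have directions $\nu$ and $\nu'\neq\pm\nu$. These lattice vectors are linearly independent, so the sine of their angle is $\gtrsim L^{-2}$. In a fixed fundamental cell, each of $S$ and $S'$ lies in $\cO(L)$ Euclidean slabs of thickness $\cO(1/R)$. The part of the cell common to one Euclidean slab of each family is covered by $\cO(L^2R^{d-2})$ balls of radius $1/R$. Thus $\mu(S\cap S')\lesssim L^4R^{-1+\theta}$, and the Cauchy--Schwarz inequality gives $|\tau|(S\cap S')\lesssim L^2R^{-(1-\theta)/2}$. Finally, $\sum_S\mathbf 1_S\leq1+\sum_{S\neq S'}\mathbf 1_{S\cap S'}$, whence
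$$\sum_{S\ \text{heavy}}|\tau|(S)\lesssim1+L^{6d+2}R^{-\frac{1-\theta}{2}}\lesssim1,$$
because $\frac{6d+2}{16d}\leq\frac7{16}<\frac{1-\theta}{2}$.
\end{proof}

\subsection{Lattice points on sections of spheres}

Until the end of this section, $d\geq5$ and $\Gamma$ is rational. A dilation preserves our hypotheses, so we may assume that $\Lambda$ is integral. We shall use the theorem of Walfisz~\cite{Wa24} and Landau~\cite{La24} on rational ellipsoids in dimension $d\geq5$:
\begin{equation}\label{e:landau}
|\{x\in\Lambda:|x|^2\leq Y\}|=c_\Lambda Y^{\frac d2}+\cO(Y^{\frac d2-1}),\qquad Y\geq1.
\end{equation}
The following bound comes from the usual slicing into circles. What matters for us is that it improves as the normal vector grows.

\begin{lemm}\label{l:slices}
Let $X\geq2$ and $|\nu|\leq X$. For all integers $M\leq X^2$ and $h$,
$$|\{x\in\Lambda:|x|^2=M,\ \la x,\nu\ra=h\}|\lesssim X^{d-3+\eps}|\nu|^{-\frac12}.$$
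Moreover, $|\{x\in\Lambda:|x|^2=M\}|\lesssim X^{d-2+\eps}$.
\end{lemm}

\begin{proof}
The lattice $\Lambda$ has finite index $D_0$ in $\Lambda^*=\{y:\la y,\Lambda\ra\subset\IZ\}$. Write $\nu=e\nu^*$ with $e\geq1$ and $\nu^*$ primitive in $\Lambda^*$. As $D_0\nu^*\in\Lambda$ and $\nu$ is primitive in $\Lambda$, the integer $e$ divides $D_0$. The lattice $\Lambda\cap\nu^\perp$ has covolume $|\nu^*|\operatorname{covol}(\Lambda)$, which is thus comparable to $|\nu|$. It has a reduced basis $b_1,\ldots,b_{d-1}$, see~\cite{Ca59}, satisfying
$$1\leq|b_1|\leq\ldots\leq|b_{d-1}|,\qquad\prod_i|b_i|\asymp|\nu|,\qquad\Big|\sum_it_ib_i\Big|\gtrsim\max_i|t_i||b_i|.$$
In particular $|b_i|\lesssim X$. If $x_0$ is one solution, the others are of the form $x_0+\sum_it_ib_i$, with integers $|t_i|\lesssim X/|b_i|$. The number of possible $(t_3,\ldots,t_{d-1})$ is
$$\lesssim\frac{X^{d-3}}{|b_3|\cdots|b_{d-1}|}\lesssim X^{d-3}|\nu|^{-\frac{d-3}{d-1}}\leq X^{d-3}|\nu|^{-\frac12}.$$
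Fix such a tuple. After completing the square twice, the equation $|x|^2=M$ reads $U^2+DU'^2=K$. Here $D=|b_1|^2|b_2|^2-\la b_1,b_2\ra^2\geq1$, the integer $K$ is $\cO(X^{C})$ for an absolute constant $C$, and $(t_1,t_2)\mapsto(U,U')$ is an injective affine map with integer coefficients. If $K\leq0$, there is at most one solution. Otherwise, the solutions give algebraic integers of norm $K$ in $\IQ(\sqrt{-D})$, whose number is at most six times the number of divisors of $K$. This is $\cO(X^\eps)$, which proves the first bound. For the second one, take $\nu$ to be a shortest vector of $\Lambda$ and sum over the $\cO(X)$ possible values of $h$.
\end{proof}

\subsection{Averaging over rational quasimomenta}

Let $q$ be an odd integer with $1\leq q\leq\rho$, and take
$$\eta:=\frac1{16q},\qquad X:=3qR.$$
We consider the $q^d$ quasimomenta $k=a/q$, with $a\in\Lambda/q\Lambda$. The points of $k+\Lambda$ are the $x/q$ with $x\in a+q\Lambda$. Summing $\cD(a/q)$ over a set of classes therefore amounts to summing over those $x\in\Lambda$, $|x|\leq qR$, which lie in these classes.

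We expand this sum according to the Fourier coefficients of $V$, and we sort the frequencies $n$ by their primitive vector. The same reduction of a Hilbert--Schmidt norm to a count of the solutions of $|\xi|=|\xi+n|$ was used for singular measures by Hezari and Rivi\`ere~\cite{HeRi18}, in combination with the lattice point bounds of Lester and Rudnick~\cite{LeRu17}. The energy ranges over a long interval in these references, while here it is prescribed.

For $n=g\nu$, one has
$$|x+qn|^2=|x|^2+qgt,\qquad t:=2\la x,\nu\ra+qg|\nu|^2\in\IZ.$$
We say that $x$ is \emph{resonant} with $n$ if $t=0$. Since $q$ is odd, this forces $q$ to divide $\la x,\nu\ra$. In the next statement, all the sums are over $x\in\Lambda$ with $|x|\leq qR$, and we abbreviate $\omega_x=\omega(x/q)$ and $\omega'_x=\omega(x/q+n)$.

\begin{lemm}\label{l:sums}
If $|n|>2R$, then
\begin{equation}\label{e:far}
\sum_x\frac1{\omega_x\omega'_x}\lesssim q^d\rho^{d-2+\eps}|n|^{-2}.
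\end{equation}
If $0<|n|\leq2R$ and $n=g\nu$, then
\begin{equation}\label{e:nonres}
\sum_{x\ \mathrm{not\ resonant}}\frac1{\omega_x\omega'_x}\lesssim q^d\rho^{d-3+\eps}|n|^{-\frac12},
\end{equation}
\begin{equation}\label{e:res}
\sum_{x\ \mathrm{resonant}}\frac1{\omega_x^2}\lesssim q^d\rho^{d-3+\eps}|\nu|^{-\frac12},\qquad\sum_{x\ \mathrm{resonant}}\frac1{\omega_x}\lesssim q^{d-1}\rho^{d-3+\eps}.
\end{equation}
\end{lemm}

\begin{proof}
Put $P(M)=|M-q^2E|+q/16$, so that $\omega_x=q^{-2}P(|x|^2)$. Summing over the integers $0\leq M\leq X^2$, we have
\begin{equation}\label{e:P}
\sum_M\frac1{P(M)}\lesssim\log\rho,\qquad\sum_M\frac1{P(M)^2}\lesssim\frac1q.
\end{equation}
If $|n|>2R$, then $|x/q+n|\geq|n|/2>2\rho$, and so $\omega'_x\gtrsim|n|^2$. Hence~\eqref{e:far} follows from~\eqref{e:P} and the second bound of Lemma~\ref{l:slices}.

Let now $|n|\leq2R$. The integers $M=|x|^2$ and $M+qgt$ both lie in $[0,X^2]$. As $t$ determines $\la x,\nu\ra$, Lemma~\ref{l:slices} shows that each pair $(M,t)$ arises from at most
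$$Z\lesssim q^{d-3}\rho^{d-3+\eps}|\nu|^{-\frac12}$$
points $x$. Taking $t=0$ and using~\eqref{e:P}, we get~\eqref{e:res}. For $t\neq0$, the inequality $qg|t|\leq P(M)+P(M+qgt)$ gives
$$\frac1{P(M)P(M+qgt)}\leq\frac1{qg|t|}\left(\frac1{P(M)}+\frac1{P(M+qgt)}\right).$$
We sum first over $M$ and then over $0<|t|\leq X^2$. The left side of~\eqref{e:nonres} is thus $\lesssim q^3Z(\log\rho)^2/g$, and it only remains to note that $g|\nu|^{1/2}\geq|n|^{1/2}$.
\end{proof}

We now let the denominator grow with the energy. Fix
$$0<\gamma<\min\left(1-2s,\frac1{160d}\right),$$
let $q$ be the smallest odd integer larger than $\rho^\gamma$, and set $Q:=q^{\frac1{d+2}}$. For large $\rho$, we have $q\leq\rho$ and $Q\leq L$. A class $a\in\Lambda/q\Lambda$ will be called \emph{good} if $q$ does not divide $\la a,\nu\ra$ for any $\nu$ with $|\nu|\leq Q$.

\begin{prop}\label{p:average}
Let $V$ be admissible. Then, as $\rho\to+\infty$,
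$$\sum_{a\ \mathrm{good}}\cD(a/q)=o\big(q^{d-1}\rho^{d-2}\big).$$
\end{prop}

\begin{proof}
We split the pairs $(x,n)$ into several families, and we give the contribution of each one after division by $q^{d-1}\rho^{d-2}$. For the pairs with $|n|>2R$ and for the nonresonant pairs, we use $\Phi(t)\leq t^2$. By~\eqref{e:dyadic}, \eqref{e:far} and~\eqref{e:nonres}, they contribute
$$\cO\big(q\rho^{-1+\theta+\eps}+q\rho^{-\frac12+\theta+\eps}\big).$$

Consider next a resonant pair with $|n|\leq2R$. Then $\omega'_x=\omega_x$, and $|\nu|>Q$ because $x$ lies in a good class. Moreover,
$$\Phi\left(\frac{|\hat V(n)|}{\omega_x}\right)\leq4\,\Phi\left(\frac{|\hat W(n)|}{\omega_x}\right)+4\,\Phi\left(\frac{|\hat\tau(n)|}{\omega_x}\right).$$
Three kinds of terms are left.
\begin{itemize}
\item For the terms involving $W$, we use $\Phi(t)\leq t^2$, the first bound in~\eqref{e:res} and~\eqref{e:L2}. They contribute $\cO(q\rho^{2s-1+\eps})$.
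\item For the terms involving $\tau$ with $|\nu|>L$, the same three bounds give $\cO(q\rho^{\theta+\eps}L^{-1/2})$, that is $\cO(q\rho^{-\frac1{160d}+\eps})$.
\item For the terms involving $\tau$ with $Q<|\nu|\leq L$, we use $\Phi(t)\leq t$, the second bound in~\eqref{e:res} and Lemma~\ref{l:lines}. They contribute $\cO(\rho^\eps/Q)$.
\end{itemize}
By the choice of $\gamma$, all these quantities tend to $0$ if $\eps$ is small enough.
\end{proof}

\begin{rema}
The last family is the reason for using the trace norm in Lemma~\ref{l:comparison}. The second bound in~\eqref{e:res} saves a factor $q$ over the first one. This saving is needed when $\Sigma$ has flat rational faces, in which case $\sum_g|\hat\tau(g\nu)|^2$ may be of order $R/|\nu|$.
\end{rema}

\subsection{Proof of Theorem~\ref{t:rational}}

At a rational quasimomentum, the free eigenvalues lie in an arithmetic progression and have large multiplicities. This is the source of the overlap of the free bands in~\cite{Sk87, SkSo05}. We shall select a quasimomentum for which one multiple eigenvalue lies just above $E$, and then drive part of it below $E$. Consider the shell
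$$\cS:=\left\{x\in\Lambda:\frac q8\leq|x|^2-q^2E\leq\frac q4\right\},\qquad r(a):=|\cS\cap(a+q\Lambda)|.$$
Since $q\to+\infty$, formula~\eqref{e:landau} shows that $|\cS|\gtrsim q^{d-1}\rho^{d-2}$.

Few of these points lie in a class which is not good. Such a point satisfies $|x|^2=M$ and $\la x,\nu\ra=h$, with $|\nu|\leq Q$ and $h$ a multiple of $q$. There are $\cO(Q^d)$ choices for $\nu$, $\cO(q)$ choices for $M$ and $\cO(\rho Q)$ choices for $h$. By Lemma~\ref{l:slices}, the number of these points is
$$\lesssim Q^{d+1}q^{d-2}\rho^{d-2+\eps}=q^{d-1}\rho^{d-2+\eps}Q^{-1}.$$
Consequently, for large $\rho$,
\begin{equation}\label{e:signal}
\sum_{a\ \mathrm{good}}r(a)\gtrsim q^{d-1}\rho^{d-2}.
\end{equation}

Fix a class with $r(a)>0$, and let $k=a/q$. All the integers $|x|^2$ with $x\in a+q\Lambda$ are congruent modulo $q$. So, for $\xi\in k+\Lambda$, the number $|\xi|^2-E$ belongs to $[\frac1{8q},\frac1{4q}]+\frac1q\IZ$. It is either at least $\frac1{8q}$ or at most $-\frac3{4q}$. In particular, as $\eta=\frac1{16q}$,
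$$N_0(E+\eta,k)=|\{\xi\in k+\Lambda:|\xi|<\rho\}|.$$
By averaging over the unit sphere, we can find a unit vector $e$ such that at least $c_1r(a)$ of the points $\xi=x/q$, $x\in\cS\cap(a+q\Lambda)$, satisfy $\la\xi,e\ra\geq\frac34|\xi|$. The constant $c_1>0$ depends only on $d$. Set
$$\kappa:=-\frac e{4q\rho},\qquad\text{so that}\quad|\kappa|=\frac{4\eta}\rho\quad\text{and}\quad|\kappa|^2\leq\frac1{16q}.$$
The selected points have $|\xi|>\rho$, and hence
$$|\xi+\kappa|^2-E\leq\frac1{4q}-\frac3{8q}+\frac1{16q}=-\eta.$$
The points of $k+\Lambda$ with $|\xi|<\rho$ satisfy
$$|\xi+\kappa|^2-E\leq-\frac3{4q}+\frac1{2q}+\frac1{16q}<-\eta.$$
It follows that $N_0(E-\eta,k+\kappa)\geq N_0(E+\eta,k)+c_1r(a)$. We apply Lemma~\ref{l:comparison} with $k'=k+\kappa$ and with $k'=k$. Combined with~\eqref{e:overlap}, this gives
$$m(E)\geq N_V(E,k+\kappa)-N_V(E,k)\geq c_1r(a)-2C_1\cD(a/q).$$
The inequality between the two extreme members also holds, trivially, when $r(a)=0$. We sum it over the good classes, whose number is at most $q^d$. By~\eqref{e:signal} and Proposition~\ref{p:average}, we obtain $q^dm(E)\gtrsim q^{d-1}\rho^{d-2}$ for large $\rho$, that is
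$$m(E)\gtrsim\rho^{d-2-\gamma}.$$
As $\gamma$ can be taken arbitrarily small, Theorem~\ref{t:rational} is proved.\qed

\subsection{Proof of Proposition~\ref{p:weyl}}

We may suppose that $s\geq0$. We use Lemma~\ref{l:sums} with $q=1$, so that $\eta=\frac1{16}$, together with $\Phi(t)\leq t^2$. This gives
$$\cD(0)\lesssim\rho^{d-3+\eps}\sum_{|n|\leq2R}|\hat V(n)|^2+\rho^{d-2+\eps}\sum_{|n|>2R}\frac{|\hat V(n)|^2}{|n|^2}\lesssim\rho^{d-3+2s+\eps}.$$
For small $\eps$, this is $\cO(\rho^{d-2})$. The result now follows from Lemma~\ref{l:comparison} and~\eqref{e:landau}. The normalization $\hat V(0)=0$ changes the main term by $\cO(\rho^{d-2})$ only.\qed

\section{The case $d\leq4$}

We finally prove Theorem~\ref{t:low}, in which $\Gamma$ is arbitrary. Here it is enough to average over all the quasimomenta. We write $\la f\ra$ for the mean value of a function $f$ on $\IR^d/\Lambda$.

\begin{lemm}\label{l:mean}
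If $2\leq d\leq4$ and $V$ is admissible, then
$$\big\la|N_V(E,\cdot)-N_0(E,\cdot)|\big\ra=o\big(\rho^{\frac{d-1}2}\big).$$
\end{lemm}

\begin{proof}
Take $\eta=1$ if $d=2$, and $\eta=1/\rho$ otherwise. By Lemma~\ref{l:comparison} and $\Phi(t)\leq t^2$, the left side is
$$\lesssim\eta\rho^{d-2}+\sum_{n\neq0}|\hat V(n)|^2I(n),\qquad I(n):=\int_{|\xi|\leq R}\frac{d\xi}{\omega(\xi)\omega(\xi+n)}.$$
For every fixed $b\geq0$, we have
\begin{equation}\label{e:radial}
\int_0^{3R}\frac{r^b\,dr}{|r^2-E|+\eta}\lesssim\rho^{b-1}\log\rho.
\end{equation}
If $|n|>2R$, then $\omega(\xi+n)\gtrsim|n|^2$, and so $I(n)\lesssim\rho^{d-2}|n|^{-2}\log\rho$.

Suppose that $|n|\leq2R$, and put $\ell(\xi)=2\la\xi,n\ra+|n|^2$. The map $\xi\mapsto-\xi-n$ exchanges $\omega(\xi)$ and $\omega(\xi+n)$. On the set where $\omega(\xi)\leq\omega(\xi+n)$, one has $|\ell(\xi)|+\eta\leq3\omega(\xi+n)$. Therefore
$$I(n)\leq6\int_{|\xi|\leq3R}\frac{d\xi}{\omega(\xi)\,(|\ell(\xi)|+\eta)}.$$
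On the sphere of radius $r$, the set $\{|\ell|\leq u\}$ has measure $\cO(r^{d-2}u/|n|)$ if $d\geq3$, and $\cO((ru/|n|)^{1/2})$ if $d=2$. Summing over dyadic $u$ between $\eta$ and $\cO(\rho^2)$, and using~\eqref{e:radial}, we get
$$I(n)\lesssim\frac{\rho^{d-3}(\log\rho)^2}{|n|}\quad\text{if}\ d\geq3,\qquad I(n)\lesssim\frac{\log\rho}{(\rho|n|)^{1/2}}\quad\text{if}\ d=2.$$
By~\eqref{e:dyadic}, the total is $\cO(\rho^{d-3+\theta}(\log\rho)^2)$ for $d=3,4$, and $\cO(\rho^\theta\log\rho)$ for $d=2$. In each case, this is $o(\rho^{(d-1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
We use the argument of Dahlberg and Trubowitz~\cite{DaTr82}, see also~\cite{PaSo01}. For fixed $y\in\Gamma\setminus\{0\}$, the asymptotics of the Fourier transform of a ball give
$$\big\la N_0(E,\cdot)e^{-i\la y,\cdot\ra}\big\ra=\frac1{\operatorname{covol}(\Lambda)}\int_{|\xi|\leq\rho}e^{-i\la y,\xi\ra}d\xi=c_y\rho^{\frac{d-1}2}\cos(\rho|y|-\phi)+\cO\big(\rho^{\frac{d-3}2}\big),$$
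with $c_y>0$ and $\phi=(d+1)\pi/4$. If $\cos(z-\phi)=0$, then $|\cos(2z-\phi)|=|\cos\phi|$, which is nonzero for $2\leq d\leq4$. By periodicity, $|\cos(z-\phi)|+|\cos(2z-\phi)|$ is bounded below by a positive constant. Hence, for every large $\rho$, one of the Fourier coefficients of $N_0(E,\cdot)$ at $y$ and $2y$ has modulus $\gtrsim\rho^{(d-1)/2}$. By Lemma~\ref{l:mean}, the same holds for $N_V(E,\cdot)$. A Fourier coefficient at a nonzero frequency is bounded in modulus by the oscillation of the function, so~\eqref{e:overlap} yields
$$m(E)\geq\max_kN_V(E,k)-\min_kN_V(E,k)\gtrsim\rho^{\frac{d-1}2}.\qedhere$$
\end{proof}

\begin{rema}
For $d\geq5$, the error of size at least $\rho^{d-3}$ produced by the proof of Lemma~\ref{l:mean} is no longer smaller than $\rho^{(d-1)/2}$. This is why we needed the much larger fluctuations of $N_0$ near rational quasimomenta. We do not know whether Theorem~\ref{t:hypersurface} holds for irrational lattices in these dimensions.
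\end{rema}

\begin{thebibliography}{BEKS94}

\bibitem[AGQ26]{AGQ26} H.~Ammari, Y.~Gao and J.~Qiu \emph{The Maxwell Bethe--Sommerfeld problem I: thin-layer induction and results for planar TE modes}. Preprint arXiv:2611.20188 (2026).

\bibitem[BEKS94]{BEKS94} J.~F.~Brasche, P.~Exner, Yu.~A.~Kuperin and P.~\v{S}eba \emph{Schr\"odinger operators with singular interactions}. J. Math. Anal. Appl. \textbf{184} (1994), 112--139.

\bibitem[Ca59]{Ca59} J.~W.~S.~Cassels \emph{An introduction to the geometry of numbers}. Springer-Verlag (1959).

\bibitem[DaTr82]{DaTr82} B.~Dahlberg and E.~Trubowitz \emph{A remark on two dimensional periodic potentials}. Comment. Math. Helv. \textbf{57} (1982), 130--134.

\bibitem[Ex08]{Ex08} P.~Exner \emph{Leaky quantum graphs: a review}. Proc. Sympos. Pure Math. \textbf{77} (2008), 523--564.

\bibitem[ExTu17]{ExTu17} P.~Exner and O.~Turek \emph{Periodic quantum graphs from the Bethe--Sommerfeld perspective}. J. Phys. A \textbf{50} (2017), 455201.

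\bibitem[HeMo98]{HeMo98} B.~Helffer and A.~Mohamed \emph{Asymptotic of the density of states for the Schr\"odinger operator with periodic electric potential}. Duke Math. J. \textbf{92} (1998), 1--60.

\bibitem[HeRi18]{HeRi18} H.~Hezari and G.~Rivi\`ere \emph{Equidistribution of toral eigenfunctions along hypersurfaces}. arXiv preprint (2018).

\bibitem[HuSo21]{HuSo21} X.~Huang and C.~D.~Sogge \emph{Weyl formulae for Schr\"odinger operators with critically singular potentials}. Comm. Partial Differential Equations \textbf{46} (2021), arXiv:2005.10323.

\bibitem[Ka97]{Ka97} Yu.~E.~Karpeshina \emph{Perturbation theory for the Schr\"odinger operator with a periodic potential}. Lecture Notes in Math. \textbf{1663}, Springer-Verlag (1997).

\bibitem[Ku16]{Ku16} P.~Kuchment \emph{An overview of periodic elliptic operators}. Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem[La24]{La24} E.~Landau \emph{\"Uber Gitterpunkte in mehrdimensionalen Ellipsoiden}. Math. Z. \textbf{21} (1924), 126--132.

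\bibitem[LeRu17]{LeRu17} S.~Lester and Z.~Rudnick \emph{Small scale equidistribution of eigenfunctions on the torus}. Comm. Math. Phys. \textbf{350} (2017), 279--300.

\bibitem[Pa08]{Pa08} L.~Parnovski \emph{Bethe--Sommerfeld conjecture}. Ann. Henri Poincar\'e \textbf{9} (2008), 457--508.

\bibitem[PaSo01]{PaSo01} L.~Parnovski and A.~V.~Sobolev \emph{Lattice points, perturbation theory and the periodic polyharmonic operator}. Ann. Henri Poincar\'e \textbf{2} (2001), 573--581.

\bibitem[PaSo10]{PaSo10} L.~Parnovski and A.~V.~Sobolev \emph{Bethe--Sommerfeld conjecture for periodic operators with strong perturbations}. Invent. Math. \textbf{181} (2010), 467--540.

\bibitem[PoSk81]{PoSk81} V.~N.~Popov and M.~M.~Skriganov \emph{A remark on the spectral structure of the two dimensional Schr\"odinger operator with a periodic potential}. Zap. Nauchn. Sem. LOMI \textbf{109} (1981), 131--133.

\bibitem[Sk85]{Sk85} M.~M.~Skriganov \emph{The spectrum band structure of the three-dimensional Schr\"odinger operator with periodic potential}. Invent. Math. \textbf{80} (1985), 107--121.

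\bibitem[Sk87]{Sk87} M.~M.~Skriganov \emph{Geometric and arithmetic methods in the spectral theory of multidimensional periodic operators}. Proc. Steklov Inst. Math. \textbf{171} (1987).

\bibitem[SkSo05]{SkSo05} M.~M.~Skriganov and A.~V.~Sobolev \emph{Variation of the number of lattice points in large balls}. Acta Arith. \textbf{120} (2005), 245--267.

\bibitem[SuSh02]{SuSh02} T.~A.~Suslina and R.~G.~Shterenberg \emph{Absolute continuity of the spectrum of the Schr\"odinger operator with the potential concentrated on a periodic system of hypersurfaces}. St. Petersburg Math. J. \textbf{13} (2002), 859--891.

\bibitem[Ve15]{Ve15} O.~Veliev \emph{Multidimensional periodic Schr\"odinger operator}. Springer Tracts in Modern Physics \textbf{263} (2015).

\bibitem[Wa24]{Wa24} A.~Walfisz \emph{\"Uber Gitterpunkte in mehrdimensionalen Ellipsoiden}. Math. Z. \textbf{19} (1924), 300--307.

\end{thebibliography}

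\end{document}
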